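\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{mathpartir}

\newcommand{\at}[1]{\stackrel{#1}{:}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\just}[1]{\ulcorner #1\urcorner}
\newcommand{\code}[1]{{#1}^{\circ}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Let}[2]{\kw{let}\,#1=#2\;\kw{in}\;}
\newcommand{\LetP}[2]{\kw{letpair}\,#1=#2\;\kw{in}\;}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\dia}{\blacklozenge}

\begin{document}

\title{Polynomial Time and Dependent Types, by Weighing Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Atkey has given two extensions of Quantitative Type Theory, one
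  Cons-free and one in the style of Hofmann's LFPL, whose run-time
  terms are computed correctly in polynomial time. We give a short,
  direct proof of both soundness theorems, for the same machine. The
  time bound is the length of the compiled program, with each loop body
  counted $N$ times and each argument counted according to its usage.
  Steps are counted once, in a lemma about untyped programs, and an
  induction on typing derivations does the rest. The proof needs no
  resource monoids and no categorical model.

  We cover universes, extensional equality and reflection types. One
  instance of the published elimination rule for reflection types has
  to be kept out of run-time code: we show that both theorems are false
  otherwise.
\end{abstract}

\maketitle

\section{Introduction}

A type system for polynomial time makes a promise about every program
that it accepts. For linear type systems, the reason to believe the
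promise is easy to state. A linear program runs each piece of its code
at most once, unless that piece is in the body of a loop. If no loop goes
round more than $N$ times, then the running time ought to be at most the
length of the program with its loop bodies counted $N$ times. This is a
polynomial in $N$.

Dependent types make this harder to turn into a proof. Types now perform
unrestricted computation, and can decide whether a piece of data is a
number or a function. Atkey~\cite{Atkey24} showed that the promise can
still be kept, for two extensions of Quantitative Type Theory
(QTT)~\cite{McBride16,Atkey18}. His proof builds on the realisability
method of Dal Lago and Hofmann~\cite{DLH11}, and has several layers. It
axiomatises resource monoids, their sub-monoids and their iteration
structure, and constructs two such monoids from polynomials. From a
monoid it builds an indexed linear preorder, and from that a Quantitative
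Category with Families. Finally, it realises the recursor of each system.

In this paper, we make the informal reason into the proof. Two choices
allow this. First, we fix the loop bound $N$ before reasoning about a
program, so that a potential is just a count of diamonds and a count of
steps. Second, we let every program pay for itself out of its own length.
The resulting reasoning rules mention no running times. They add and
scale budgets just as QTT adds and scales contexts, so each typing rule
can be checked in a few lines.

\subsection{Contributions and Content}

\begin{enumerate}
\item We give a logic for untyped machine programs
  (Section~\ref{sec:programs}). Its soundness, Lemma~\ref{lem:rules},
  contains all of the step counting. One rule for loops serves both
  systems.
\item We prove Atkey's two soundness theorems~\cite[Theorems 6.1 and
  6.2]{Atkey24}, at every result type and with an explicit polynomial
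  (Section~\ref{sec:soundness}). Apart from Lemma~\ref{lem:rules}, the
  proof uses only the ordinary set-theoretic model of type theory, with
  a relation attached to each set (Section~\ref{sec:model}).
\item We show that the elimination rule for reflection types, read
  literally, lets erased computation into running programs and refutes
  both theorems (Section~\ref{sec:staging}). We exclude only that use of
  the rule.
\end{enumerate}

Section~\ref{sec:qtt} recalls the two systems. We take no lemma
from~\cite{Atkey24}, but we do take ideas from it and from elsewhere,
above all the weights of Aehlig and Schwichtenberg~\cite{AS02}. We set out
these debts in Section~\ref{sec:related}.

\section{The Two Polytime Type Theories}
\label{sec:qtt}

\subsection{Erased and Run-time Terms}

A QTT judgement has the form $\Gamma\vdash M\at{\sigma}T$. Each variable
$x\at{\rho}S$ of $\Gamma$ has a usage $\rho\in\NN$. Contexts that differ
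only in their usages are added, scaled and compared pointwise, using the
usual order on $\NN$. The mode $\sigma$ is $0$ for \emph{erased} terms and
$1$ for \emph{run-time} terms.

Figure~\ref{fig:rules} gives the run-time rules, without their premises
about well-formed contexts and types. There we write a plain colon for
mode $1$, and $C[M]$ for the motive $C$ with $M$ substituted for its
distinguished variable. The premise $\Gamma\vdash^{\pi}L:S$ has mode $1$
if $\pi>0$ and mode $0$ if $\pi=0$. A \emph{code} is a term of the
universe $\kw{U}$ built by a type former. Every former except $\kw{U}$ has
codes, and $\kw{El}$ decodes them.

\begin{figure}
\small
\textbf{Both systems}
\begin{mathpar}
\inferrule{ }{0\Gamma,x\at{1}S,0\Gamma'\vdash x:S}

\inferrule{\Gamma\vdash M:S\\ \Gamma\le\Gamma'}{\Gamma'\vdash M:S}

\inferrule{\Gamma\vdash M:S\\ 0\Gamma\vdash S\equiv T}{\Gamma\vdash M:T}

\inferrule{\Gamma,x\at{\pi}S\vdash M:T}
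  {\Gamma\vdash\lambda x.M:(x\at{\pi}S)\to T}

\inferrule{\Gamma_1\vdash M:(x\at{\pi}S)\to T\\ \Gamma_2\vdash^{\pi}L:S}
  {\Gamma_1+\pi\Gamma_2\vdash M\,L:T[L/x]}

\inferrule{\Gamma_1\vdash^{\pi}M:S\\ \Gamma_2\vdash L:T[M/x]}
  {\pi\Gamma_1+\Gamma_2\vdash(M,L):(x\at{\pi}S)\otimes T}

\inferrule{\Gamma_1\vdash M:(x\at{\pi}S)\otimes T\\
  \Gamma_2,x\at{\pi}S,y\at{1}T\vdash L:C[(x,y)]}
  {\Gamma_1+\Gamma_2\vdash\Let{(x,y)}{M}L:C[M]}

\inferrule{ }{0\Gamma\vdash *:I}

\inferrule{\Gamma_1\vdash M:I\\ \Gamma_2\vdash L:C[*]}
  {\Gamma_1+\Gamma_2\vdash\Let{*}{M}L:C[M]}

\inferrule{ }{0\Gamma\vdash\true,\false:\Bool}

\inferrule{\Gamma_1\vdash M:\Bool\\ \Gamma_2\vdash L_1:C[\true]\\
  \Gamma_2\vdash L_2:C[\false]}
  {\Gamma_1+\Gamma_2\vdash\kw{if}\,M\,\kw{then}\,L_1\,\kw{else}\,L_2:C[M]}

\inferrule{ }{0\Gamma\vdash\kw{nil}:\List(S)}

\inferrule{\Gamma_1\vdash M:S\\ \Gamma_2\vdash L:\List(S)}
  {\Gamma_1+\Gamma_2\vdash\kw{cons}(M,L):\List(S)}

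\inferrule{\Gamma_1\vdash M:\List(S)\\ \Gamma_2\vdash L_1:C[\kw{nil}]\\
  \Gamma_2,h\at{1}S,t\at{1}\List(S)\vdash L_2:C[\kw{cons}(h,t)]}
  {\Gamma_1+\Gamma_2\vdash\kw{match}\,M\,\{L_1;\,h\,t.L_2\}:C[M]}

\inferrule{\Gamma\vdash M:S}{\Gamma\vdash\kw{refl}(M):M=_S M}

\inferrule{M\text{ a well-formed code}}{\Gamma\vdash M:\kw{U}}

\inferrule{0\Gamma\vdash M:S}{0\Gamma\vdash\R(M):\R(S)}

\inferrule{\Gamma\vdash M:\R(S)}{\Gamma\vdash\R^{-1}(M):S}
\end{mathpar}
\textbf{Cons-free system}
\begin{mathpar}
\inferrule{\Gamma\vdash M:\Nat}
  {\Gamma\vdash\kw{dupNat}(M):\Nat\otimes\Nat}

\inferrule{\Gamma\vdash M:\Nat\\ 0\Gamma\vdash L_z:C[\kw{zero}]\\\\
  0\Gamma,n\at{0}\Nat,r\at{1}C[n]\vdash L_s:C[\kw{succ}(n)]}
  {\Gamma\vdash\kw{rec}\,M\,\{L_z;\,n\,r.L_s\}:C[M]}
\end{mathpar}
\textbf{LFPL system}
\begin{mathpar}
\inferrule{\Gamma\vdash M:\Diamond}{\Gamma\vdash\kw{zero}(M):\Nat}

\inferrule{\Gamma_1\vdash M:\Diamond\\ \Gamma_2\vdash L:\Nat}
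  {\Gamma_1+\Gamma_2\vdash\kw{succ}(M,L):\Nat}

\inferrule{\Gamma\vdash M:\Nat\\
  0\Gamma,d\at{1}\Diamond\vdash L_z:C[\kw{zero}(*)]\\\\
  0\Gamma,d\at{1}\Diamond,n\at{0}\Nat,r\at{1}C[n]
    \vdash L_s:C[\kw{succ}(*,n)]}
  {\Gamma\vdash\kw{rec}\,M\,\{d.L_z;\,d\,n\,r.L_s\}:C[M]}
\end{mathpar}
\caption{Run-time typing rules}
\label{fig:rules}
\end{figure}

The erased fragment is extensional Martin-L\"of type theory. It has the
same term formers with no usage discipline, except that the premise of
$\R(M)$ stays in mode $1$. It also has projections, a recursor for lists,
the Cons-free constructors $\kw{zero}$ and $\kw{succ}$, and a diamond
$*:\Diamond$. The equations are the $\beta$-laws, the $\eta$-laws for
functions, pairs, $I$, $\Diamond$ and identity types, equality reflection,
$\kw{dupNat}(M)\equiv(M,M)$, and the laws making $\R$ and $\R^{-1}$
inverse. Some of these are also available in mode $1$, which will make no
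difference to us.

We follow two usual conventions. An abstraction is annotated with its
domain, although we do not print it. The congruence rules, which are left
implicit in~\cite{Atkey24}, have typing premises for both sides.

\subsection{Reflection and Staging}
\label{sec:staging}

The published elimination rule for $\R$~\cite[Section 3.5]{Atkey24}
concludes $\Gamma\vdash\R^{-1}(M)\at{\sigma'}S$ from
$\Gamma\vdash M\at{\sigma}\R(S)$, for any two modes. The purpose given is
to keep the passage from mode $1$ to mode $0$ admissible, which only needs
$\sigma'\le\sigma$. We call the remaining instance, with $\sigma=0$ and
$\sigma'=1$, the \emph{leak}.

\begin{proposition}\label{prop:leak}
  With the leak, each system has a term $x\at{1}\Nat\vdash M\at{1}\Bool$
  that no machine expression computes in polynomially many steps.
\end{proposition}

\begin{proof}
  The machine is recalled in Section~\ref{sec:machine}. Take a primitive
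  recursive list $E_0,E_1,\dots$ of its expressions in one variable, in
  which each occurs infinitely often. Let $b(n)$ be false if $E_n$ returns
  $\true$ on input $n$ within $2^n$ steps, and true otherwise. This
  function is primitive recursive. The erased fragment contains G\"odel's
  System~T, so some $x\at{0}\Nat\vdash B\at{0}\Bool$ defines $b$. Put
  \[
    M=\R^{-1}(\kw{if}\,B\,\kw{then}\,\R(\true)\,\kw{else}\,\R(\false)).
  \]
  The leak types $M$ in mode $1$, and we may then raise the usage of $x$ to
  $1$. By the erased equations, $M$ has the value $b(n)$ at the numeral $n$.
  Suppose that $E$ computes $b$ within $p(n)$ steps for a polynomial $p$.
  Choose $n$ with $E_n=E$ and $p(n)\le 2^n$. Then $E$ returns $\true$ on
  $n$ exactly when it does not.
\end{proof}

So any soundness theorem has to restrict the leak. Call a derivation in
mode $1$ \emph{well staged} if no use of the leak can be reached from its
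conclusion by passing only through typing premises of mode $1$. Uses
inside types and erased subterms are still allowed.

\section{Programs that Pay for Themselves}
\label{sec:programs}

This section is about untyped programs. We assign each one a weight, and
give rules for showing that its weight is enough to run it.

\subsection{The Machine}
\label{sec:machine}

We use the call-by-value machine of~\cite[Section 5.1]{Atkey24}. We write
names for its de Bruijn indices, which changes no step count, and always
choose bound variables fresh.
\begin{align*}
  E&::=x\mid *\mid\true\mid\false\mid(x,y)\mid\lambda_f x.E\mid x\cdot y\\
   &\quad\mid\Let{x}{E}E\mid\LetP{(x,y)}{z}E\mid\kw{if}\,x\,E\,E\\
  v&::=*\mid\true\mid\false\mid(v,v)\mid\kw{clo}(\lambda_f x.E,\eta)
\end{align*}
An environment $\eta$ maps finitely many variables to values. We write
$E,\eta\Downarrow_k v$ when $E$ evaluates to $v$ in $k$ steps. The first
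five forms are \emph{atoms}, and evaluate to the evident value in one
step. An abstraction evaluates to its closure in one step; the name $f$
refers to the closure itself and is omitted when unused. The other rules
are these:
\begin{mathpar}
\inferrule{E_1,\eta\Downarrow_{k_1}v\\ E_2,\eta[x\mapsto v]\Downarrow_{k_2}w}
  {\Let{x}{E_1}E_2,\eta\Downarrow_{1+k_1+k_2}w}

\inferrule{\eta(g)=c=\kw{clo}(\lambda_f x.E,\eta')\\
  E,\eta'[f\mapsto c,x\mapsto\eta(y)]\Downarrow_k w}
  {g\cdot y,\eta\Downarrow_{1+k}w}

\inferrule{\eta(z)=(v_1,v_2)\\ E,\eta[x\mapsto v_1,y\mapsto v_2]\Downarrow_k w}
  {\LetP{(x,y)}{z}E,\eta\Downarrow_{1+k}w}

\inferrule{\eta(x)=b\\ E_b,\eta\Downarrow_k w}
  {\kw{if}\,x\,E_{\true}\,E_{\false},\eta\Downarrow_{1+k}w}
\end{mathpar}
Evaluation is deterministic. Numbers are represented by
$\num{0}=(\true,*)$ and $\num{m+1}=(\false,\num{m})$.

\subsection{Weights}

A \emph{program} is built from the machine's forms, without
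self-reference, and from two more. The marked program $[\pi]P$ runs as
$P$ when $\pi>0$, and $[0]P$ abbreviates $*$. The program
$\kw{loop}(x;Z;n\,r.S)$ runs as
\[
  \Let{g}{\bigl(\lambda_f y.\,\LetP{(t,n)}{y}
     \kw{if}\;t\;Z\;(\Let{r}{f\cdot n}S)\bigr)}g\cdot x.
\]

\begin{definition}
  The \emph{weight} $\wt{P}$ of a program is a polynomial in $N$ with
  natural number coefficients. Atoms and applications $x\cdot y$ have
  weight $1$, and
  \begin{align*}
    \wt{\lambda x.P}=\wt{\LetP{(x,y)}{z}P}&=1+\wt{P},\\
    \wt{\Let{x}{P}Q}=\wt{\kw{if}\,x\,P\,Q}&=1+\wt{P}+\wt{Q},\\
    \wt{[\pi]P}&=\pi\wt{P}\qquad(\pi>0),\\
    \wt{\kw{loop}(x;Z;n\,r.S)}&=5+\wt{Z}+N(4+\wt{S}).
  \end{align*}
\end{definition}

We also use two abbreviations:
\[
  \langle P,Q\rangle=\Let{x}{P}\Let{y}{Q}(x,y),\qquad
  P\mathbin{@}Q=\Let{g}{P}\Let{y}{Q}g\cdot y.
\]

\subsection{Prices and Specifications}

Fix $N\in\NN$, so that weights are numbers. A \emph{price} is a pair
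$\alpha\in\NN^2$, counting diamonds and steps. Prices are added, scaled and
ordered componentwise. We write $\sz(\alpha)$ for the first component and
$\dia$ for $(1,0)$, and we identify a number $k$ with the price $(0,k)$. A
\emph{specification} $\Phi$ is any set of pairs $(v,\beta)$ of a value and
a price.

\begin{definition}\label{def:triple}
  The judgement $\eta;\alpha\Vdash P:\Phi$ means the following. If
  $\sz(\alpha)\le N$, then for every $\eta'\supseteq\eta$ there are
  $k\in\NN$ and $(v,\beta)\in\Phi$ such that
  \[
    P,\eta'\Downarrow_k v\qquad\text{and}\qquad\beta+k\le\alpha+\wt{P}.
  \]
\end{definition}

In words, the budget $\alpha$ and the program's own weight pay for both
the run and the result. In particular $\sz(\beta)\le\sz(\alpha)$: diamonds
are never created. The judgement is preserved by extending $\eta$.

We build specifications with four operations. In the last, $c$ ranges over
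closures.
\begin{align*}
  \just{v}&=\{(v,0)\}\\
  \Phi\otimes\Psi&=\{((v,w),\alpha+\beta)\mid
     (v,\alpha)\in\Phi,\ (w,\beta)\in\Psi\}\\
  \pi\Phi&=\{(v,\pi\alpha)\mid(v,\alpha)\in\Phi\}\quad(\pi>0),
     \qquad 0\Phi=\just{*}\\
  \Phi\multimap\Psi&=\{(c,\alpha)\mid
     [g\mapsto c,y\mapsto v];\alpha+\beta\Vdash g\cdot y:\Psi
     \text{ for all }(v,\beta)\in\Phi\}
\end{align*}
An empty intersection of specifications of the last kind contains every
closure at every price.

\subsection{The Rules}

\begin{lemma}\label{lem:rules}
  The following rules are valid.
  \begin{description}
  \item[Weak.] If $\eta;\alpha\Vdash P:\Phi$, $\alpha\le\alpha'$ and
    $\Phi\subseteq\Phi'$, then $\eta;\alpha'\Vdash P:\Phi'$.
  \item[Atom.] If the atom $P$ has value $v$ in $\eta$, and
    $(v,\alpha)\in\Phi$, then $\eta;\alpha\Vdash P:\Phi$.
  \item[Case.] A $\kw{letpair}$ or $\kw{if}$ satisfies
    $\eta;\alpha\Vdash{-}:\Phi$ if the branch that it selects in $\eta$
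    does, with any pair components added to $\eta$.
  \item[Let.] If $\eta;\alpha\Vdash P:\Phi$, and
    $\eta[x\mapsto v];\beta+\delta\Vdash Q:\Psi$ for all
    $(v,\beta)\in\Phi$, then
    $\eta;\alpha+\delta\Vdash\Let{x}{P}Q:\Psi$.
  \item[Pair.] If $\eta;\alpha\Vdash P:\Phi$ and $\eta;\beta\Vdash Q:\Psi$,
    then $\eta;\alpha+\beta\Vdash\langle P,Q\rangle:\Phi\otimes\Psi$.
  \item[App.] If $\eta;\alpha\Vdash P:\Phi\multimap\Psi$ and
    $\eta;\beta\Vdash Q:\Phi$, then
    $\eta;\alpha+\beta\Vdash P\mathbin{@}Q:\Psi$.
  \item[Scale.] If $\pi=0$ or $\eta;\alpha\Vdash P:\Phi$, then
    $\eta;\pi\alpha\Vdash[\pi]P:\pi\Phi$.
  \item[Lam.] If $\eta[x\mapsto v];\alpha+\beta\Vdash P:\Psi_i$ for every
    index $i$ and all $(v,\beta)\in\Phi_i$, then
    $\eta;\alpha\Vdash\lambda x.P:\bigcap_i(\Phi_i\multimap\Psi_i)$.
  \item[Loop.] Let $\eta(x)=\num{m}$ with $m\le N$. Suppose that
    $\eta;\delta\Vdash Z:\Phi_0$, and that
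    \[
      \eta[n\mapsto\num{j},r\mapsto v];\beta+\delta\Vdash S:\Phi_{j+1}
      \quad\text{for all $j<m$ and $(v,\beta)\in\Phi_j$.}
    \]
    Then $\eta;(m+1)\delta\Vdash\kw{loop}(x;Z;n\,r.S):\Phi_m$.
  \end{description}
\end{lemma}

\begin{proof}
  In each case we assume that the budget in the conclusion has at most $N$
  diamonds, and work in an arbitrary extension of $\eta$. Every budget at
  which we use a premise has no more diamonds than that, so the premise
  applies.

  Weak is immediate. Atom and Case spend one step, which is paid for by the
  $1$ in the weight.

  For Let, the program $P$ yields $(v,\beta)$ in $k_1$ steps, where
  $\sz(\beta)\le\sz(\alpha)$. Then $Q$ yields $(w,\theta)$ in $k_2$ steps,
  and
  \[
    \theta+1+k_1+k_2\le\beta+\delta+\wt{Q}+1+k_1
      \le\alpha+\delta+1+\wt{P}+\wt{Q}.
  \]
  Pair is two uses of Let followed by Atom. App is two uses of Let followed
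  by the definition of $\multimap$.

  Scale is an instance of Atom when $\pi=0$. Otherwise we have
  $\pi\beta+k\le\pi(\beta+k)\le\pi\alpha+\pi\wt{P}$.

  For Lam, the closure $c$ is built in one step, so we can afford to give
  it the price $\alpha+\wt{P}$. This price does not depend on $i$. Let
  $(v,\beta)\in\Phi_i$ with $\sz(\alpha+\beta)\le N$. By the premise,
  applying $c$ to $v$ yields some $(w,\theta)\in\Psi_i$ in $1+k$ steps,
  where $\theta+1+k\le(\alpha+\wt{P})+\beta+1$. As $\wt{g\cdot y}=1$, this
  shows that $(c,\alpha+\wt{P})\in\Phi_i\multimap\Psi_i$.

  For Loop, let $c$ be the closure bound to $g$. We show by induction on
  $j\le m$ that applying $c$ to $\num{j}$ yields some
  $(v_j,\beta_j)\in\Phi_j$ in $k_j$ steps, where
  \[
    \beta_j+k_j\le(j+1)\delta+3+\wt{Z}+j(4+\wt{S}).
  \]
  For $j=0$, the application, the $\kw{letpair}$ and the $\kw{if}$ take
  three steps, and then $Z$ runs. For $j+1\le m$, we take those three
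  steps, one for the $\kw{let}$, and $k_j$ for the recursive call. The
  premise for $S$ applies because
  $\sz(\beta_j+\delta)\le(j+2)\,\sz(\delta)\le(m+1)\,\sz(\delta)\le N$. It
  yields $(v_{j+1},\beta_{j+1})$ in $k$ steps, with
  $\beta_{j+1}+k\le\beta_j+\delta+\wt{S}$. Since $k_{j+1}=4+k_j+k$, the
  claim follows. The whole loop takes $2+k_m$ steps, and $m\le N$.
\end{proof}

\section{Types as Priced Sets}
\label{sec:model}

A type will denote a set, together with a specification for each element.
The specifications impose no condition on the set, so the usual
set-theoretic semantics~\cite{Aczel99,Hofmann97} carries over.

\subsection{The Interpretation}

\begin{definition}
  A \emph{priced set} $A$ is a set $|A|$, its \emph{carrier}, with a
  specification $A_N[a]$ for every $N\in\NN$ and $a\in|A|$. We leave out
  $N$ when it is fixed.
\end{definition}

To interpret $\kw{U}$, fix a Grothendieck universe containing $\NN$ and
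call its elements \emph{small}. Machine values are finite objects, so a
priced set is small whenever its carrier is. Figure~\ref{fig:types} gives
the type formers. In it, $B$ is a family of priced sets $B_a$ indexed by
$a\in|A|$. The two systems differ only in how they keep numbers below $N$:
directly in one case, and by charging diamonds in the other.

\begin{figure}
\small
\[
\begin{array}{lll}
\text{Type}&\text{Carrier}&\text{Specifications}\\\hline
I&\{*\}&*\mapsto\just{*}\\
a=_A b&\{*\mid a=b\}&*\mapsto\just{*}\\
\kw{U}&\text{the small priced sets}&A\mapsto\just{*}\\
\Bool&\{\true,\false\}&b\mapsto\just{b}\\
(x\at{\pi}A)\to B&\prod_{a\in|A|}|B_a|&
  f\mapsto\bigcap_{a\in|A|}(\pi A[a]\multimap B_a[f(a)])\\
(x\at{\pi}A)\otimes B&\sum_{a\in|A|}|B_a|&
  (a,b)\mapsto\pi A[a]\otimes B_a[b]\\
\List(A)&\text{lists over }|A|&
  \kw{nil}\mapsto\just{\false}\otimes\just{*}\\
&&a::l\mapsto\just{\true}\otimes(A[a]\otimes\List(A)[l])\\
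\R(A)&|A|&a\mapsto A[a]\\
\Nat\text{ (Cons-free)}&\NN&
  m\mapsto\just{\num{m}}\text{ if }m\le N,\text{ otherwise }\emptyset\\
\Nat\text{ (LFPL)}&\NN&m\mapsto\{(\num{m},(m+1)\dia)\}\\
\Diamond&\{*\}&*\mapsto\{(*,\dia)\}
\end{array}
\]
\caption{Type formers on priced sets}
\label{fig:types}
\end{figure}

A \emph{valuation} $\gamma$ assigns sets to variables. We define a priced
set $\sem{S}\gamma$ and a set $\sem{M}\gamma$ by recursion on raw syntax,
in the manner of Aczel~\cite{Aczel99}.
\begin{itemize}
\item Types follow Figure~\ref{fig:types}. A code denotes the same priced
  set as the corresponding type, and $\kw{El}$ is the identity.
\item A variable is looked up in $\gamma$. An abstraction denotes a
  function on the carrier of its domain. Application, pairing, projections,
  constructors and case analysis have their usual meanings.
\item The terms $*$ and $\kw{refl}(M)$ denote $*$. Diamond arguments are
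  ignored, $\kw{dupNat}$ is the diagonal, and $\R$ and $\R^{-1}$ are the
  identity.
\item A recursor on $M$ denotes $a_{\sem{M}\gamma}$, where
  \begin{equation}\label{eq:rec}
    a_0=\sem{L_z}\gamma[d\mapsto*],\qquad
    a_{j+1}=\sem{L_s}\gamma[d\mapsto*,n\mapsto j,r\mapsto a_j].
  \end{equation}
  The Cons-free recursor has no $d$. Recursion on lists is similar.
\end{itemize}
Where a clause makes no sense, as when a non-function is applied, we use
the empty set or the empty priced set. Structural induction shows that the
denotation of a term or type $X$ depends only on its free variables, and
that
\begin{equation}\label{eq:subst}
  \sem{X[L/x]}\gamma=\sem{X}\gamma[x\mapsto\sem{L}\gamma].
\end{equation}
We write $\gamma\in\sem{\Gamma}$ if $\gamma(x)\in|\sem{S}\gamma|$ for every
$x\at{\rho}S$ in $\Gamma$. No denotation depends on a choice of $N$.

\begin{lemma}\label{lem:sets}
  Let $\gamma\in\sem{\Gamma}$. If $\Gamma\vdash M\at{\sigma}S$, then
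  $\sem{M}\gamma\in|\sem{S}\gamma|$. Types or terms that are judged equal in
  $\Gamma$ have the same denotation at $\gamma$.
\end{lemma}

\begin{proof}
  This is the standard induction on derivations, using~\eqref{eq:subst} for
  substituted types. Modes and the usages of variables play no part.

  A variable lies in its carrier by assumption, and conversion uses the
  second claim. Each introduction rule forms an element of the carrier
  listed in Figure~\ref{fig:types}. For codes, this is because the universe
  is closed under the operations on carriers. In an elimination rule, the
  eliminated element lies in its carrier, so it has a form for which the
  clause is defined, and the hypothesis for the matching branch applies. For
  a recursor we add an induction on the number or list. The rules for $\R$
  and $\R^{-1}$ change neither element nor carrier.

  Each $\beta$-law is a defining clause combined with~\eqref{eq:subst}. The
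  $\eta$-laws hold because the carriers of function and pair types consist
  of functions and pairs, while those of $I$, $\Diamond$ and identity types
  have at most one element. Equality reflection holds because the carrier of
  $a=_A b$ is empty unless $a=b$. The equations for $\kw{dupNat}$, $\R$ and
  $\kw{El}$ hold by definition. The congruence rules hold because every
  clause, specifications included, depends only on the denotations of its
  parts at well-typed valuations.
\end{proof}

\subsection{Realisers}

The soundness theorems say that a program returns a realiser of its
denotation. A realiser should be a single value that works for all large
$N$.

\begin{definition}\label{def:realiser}
  Let $s\in\NN$ and let $q$ be a polynomial over $\NN$. A value $v$
  \emph{realises} $a\in|A|$ \emph{with bound} $(s,q)$ if, for every
  $N\ge s$, there is a price $\beta\le(s,q(N))$ with $(v,\beta)\in A_N[a]$.
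\end{definition}

A bound plays the part of a potential in~\cite{Atkey24}. If $A$ is built
without function types, then Figure~\ref{fig:types} allows only one value
in $A_N[a]$. So a realiser of $a$ is the encoding of $a$, with the same
representation of booleans, numbers, pairs and lists as
in~\cite{Atkey24}. Conversely, $\num{m}$ realises $m$ with bound $(m+1,0)$.
At function types, the notion of realiser belongs to the model, and ours is
not literally Atkey's. It gives the same guarantee, at every order:
application is correct and takes polynomial time.

\begin{proposition}\label{prop:apply}
  Let $c$ realise $f$ in $(x\at{\pi}A)\to B$ with bound $(s,q)$, and let
  $a\in|A|$. If $\pi>0$, let $v$ realise $a$ with bound $(s',q')$. If
  $\pi=0$, let $v=*$ and $(s',q')=(0,0)$. Put $s''=s+\pi s'$ and
  $q''=q+\pi q'$. Then applying $c$ to $v$ takes at most $q''(s'')+1$ steps,
  and the result realises $f(a)$ with bound $(s'',q'')$.
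\end{proposition}

\begin{proof}
  Let $N\ge s''$. The prices of $c$ and of $v$ in $\pi A[a]$ add up to at
  most $(s'',q''(N))$. By the definition of $\multimap$, the application
  yields some $(w,\theta)\in B_a[f(a)]$ in $k\ge1$ steps, where
  $\theta+k\le(s'',q''(N)+1)$. Neither $w$ nor $k$ depends on $N$. Take
  $N=s''$ for the time bound.
\end{proof}

\section{Polytime Soundness}
\label{sec:soundness}

We now compile run-time terms to programs, and check each typing rule
against Lemma~\ref{lem:rules}.

\subsection{Compilation}

A well staged derivation of $\Gamma\vdash M\at{1}T$ determines the program
$\code{M}$ in Figure~\ref{fig:compile}. The usage $\pi$ is read from the
derivation. Conversion and raising of usages leave the program unchanged.
Erased premises are never compiled, because $[0]P$ is $*$. The program does
not depend on $N$.

\begin{figure}
\small
\begin{mathpar}
\code{x}=x

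\code{\true}=\true

\code{\false}=\false

\code{M}=*\ \text{ if $M$ is $*$, $\kw{refl}(L)$ or a code}

\code{(\lambda x.M)}=\lambda x.\code{M}

\code{(M\,L)}=\code{M}\mathbin{@}[\pi]\code{L}

\code{(M,L)}=\langle[\pi]\code{M},\code{L}\rangle

\code{\R(M)}=\code{\R^{-1}(M)}=\code{M}

\code{\kw{nil}}=\langle\false,*\rangle

\code{\kw{cons}(M,L)}=\langle\true,\langle\code{M},\code{L}\rangle\rangle

\code{\kw{zero}(M)}=\langle\true,\code{M}\rangle
\end{mathpar}
\begin{align*}
\code{(\Let{(x,y)}{M}L)}&=\Let{z}{\code{M}}\LetP{(x,y)}{z}\code{L}\\
\code{(\Let{*}{M}L)}&=\Let{z}{\code{M}}\code{L}\\
\code{(\kw{if}\,M\,\kw{then}\,L_1\,\kw{else}\,L_2)}
  &=\Let{z}{\code{M}}\kw{if}\;z\;\code{L_1}\;\code{L_2}\\
\code{(\kw{match}\,M\,\{L_1;h\,t.L_2\})}
  &=\Let{z}{\code{M}}\LetP{(b,y)}{z}\\
  &\qquad\kw{if}\;b\;(\LetP{(h,t)}{y}\code{L_2})\;\code{L_1}\\
\code{\kw{dupNat}(M)}&=\Let{z}{\code{M}}(z,z)\\
\code{\kw{succ}(M,L)}&=\Let{z}{\code{M}}\Let{y}{\code{L}}\Let{b}{\false}(b,y)\\
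\code{(\kw{rec}\,M\,\{L_z;L_s\})}
  &=\Let{z}{\code{M}}\Let{d}{*}\kw{loop}(z;\code{L_z};n\,r.\code{L_s})
\end{align*}
\caption{Compilation. The last clause serves both recursors.}
\label{fig:compile}
\end{figure}

\subsection{Typed Terms Meet Their Specifications}

Fix $N$. An \emph{instance} of $\Gamma$ consists of a valuation
$\gamma\in\sem{\Gamma}$, an environment $\eta$ binding the variables of
$\Gamma$, and a price $\kappa(x)$ for each of them, such that
\[
  (\eta(x),\kappa(x))\in(\sem{S}\gamma)[\gamma(x)]
  \qquad\text{for each $x\at{\rho}S$ in $\Gamma$ with $\rho>0$.}
\]
Its \emph{budget} $\kappa(\Gamma)$ is the sum of the prices
$\rho\,\kappa(x)$. We use two simple facts.
\begin{description}
\item[Splitting.] An instance remains an instance if usages are lowered, and
  $\kappa(\Gamma_1+\pi\Gamma_2)=\kappa(\Gamma_1)+\pi\kappa(\Gamma_2)$.
\item[Binding.] Let $A=\sem{S}\gamma$, $a\in|A|$ and $(v,\beta)\in\pi A[a]$.
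  Binding $x$ to $a$ in $\gamma$ and to $v$ in $\eta$ gives an instance of
  $\Gamma,x\at{\pi}S$ with budget $\kappa(\Gamma)+\beta$. Indeed, we can
  take $\kappa(x)=\beta/\pi$ if $\pi>0$, and otherwise $\beta=0$.
\end{description}
For a term $M$ of type $T$, write $\Phi_M$ for the specification
$(\sem{T}\gamma)[\sem{M}\gamma]$. It is defined by Lemma~\ref{lem:sets}.

\begin{lemma}\label{lem:main}
  For every well staged derivation of $\Gamma\vdash M\at{1}T$, every $N$, and
  every instance of $\Gamma$,
  \[
    \eta;\kappa(\Gamma)\Vdash\code{M}:\Phi_M.
  \]
\end{lemma}

\begin{proof}
  By induction on the derivation. We use Splitting and~\eqref{eq:subst}
  without comment. For a premise $\Gamma'\vdash^{\pi}L:S$, Scale gives
  \begin{equation}\label{eq:arg}
    \eta;\pi\kappa(\Gamma')\Vdash[\pi]\code{L}:\pi\Phi_L,
  \end{equation}
  where the induction hypothesis is needed only if $\pi>0$.

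  \emph{Structural rules and constants.} A variable is handled by Atom, and
  raising of usages by Weak. Conversion leaves the specification unchanged
  by Lemma~\ref{lem:sets}, and $\R$ and $\R^{-1}$ leave it unchanged by
  definition. For $*$, booleans, $\kw{refl}$ and codes, use Atom at price
  $0$ and then Weak.

  \emph{Functions.} Let the type denote $(x\at{\pi}A)\to B$, and let
  $\lambda x.M$ denote $f$. For $a\in|A|$ and $(v,\beta)\in\pi A[a]$, Binding
  and the hypothesis give
  $\eta[x\mapsto v];\kappa(\Gamma)+\beta\Vdash\code{M}:B_a[f(a)]$. Now apply
  Lam. For an application, $\Phi_M\subseteq\pi\Phi_L\multimap\Phi_{M\,L}$, so
  use Weak, \eqref{eq:arg} and App.

  \emph{Pairs and lists.} By Figure~\ref{fig:types},
  \[
    \Phi_{(M,L)}=\pi\Phi_M\otimes\Phi_L,\quad
    \Phi_{\kw{nil}}=\just{\false}\otimes\just{*},\quad
    \Phi_{\kw{cons}(M,L)}=\just{\true}\otimes(\Phi_M\otimes\Phi_L).
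  \]
  Use Pair on the hypotheses, with Atom for the constants and~\eqref{eq:arg}
  for the first component of $(M,L)$.

  \emph{Case analysis.} The four non-recursive eliminators compile to
  programs $\Let{z}{\code{M}}Q$. By Let and the hypothesis for $M$, it is
  enough to treat $Q$ with budget $\beta+\kappa(\Gamma_2)$, when $z$ is bound
  to $v$ and $(v,\beta)\in\Phi_M$. By Figure~\ref{fig:types}, the shape of
  $v$ makes $Q$ select the same branch as $\sem{M}\gamma$ does. For a unit, a
  boolean or an empty list, $\beta=0$ and the branch binds nothing. For a
  pair or a non-empty list, $\beta$ is the sum of the prices of the two
  components, and we use Binding on each. In every case we have an instance
  of the branch's context with budget $\beta+\kappa(\Gamma_2)$. At this
  instance, the branch and its type denote the same things as the whole term
  and $C[M]$. The hypothesis for the branch and Case finish the argument.

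  \emph{Cons-free duplication.} The only possible member of $\Phi_M$ is
  $(\num{m},0)$, and then $((\num{m},\num{m}),0)\in\Phi_M\otimes\Phi_M$. Use
  Let and Atom.

  \emph{LFPL constructors.} Here $\Phi_M=\{(*,\dia)\}$. Since
  $\Phi_{\kw{zero}(M)}=\just{\true}\otimes\Phi_M$, zero follows from Atom and
  Pair. For $\kw{succ}(M,L)$, let $L$ denote $m$. Three uses of Let leave the
  budget $\dia+(m+1)\dia$, and the final atom has value $\num{m+1}$. Use Atom.

  \emph{Recursors.} Put $\delta=0$ in the Cons-free system and $\delta=\dia$
  in the LFPL system, and let $M$ denote $m$. The only possible member of
  $\Phi_M$ is $(\num{m},(m+1)\delta)$. After two uses of Let, it remains to
  treat the loop with budget $(m+1)\delta$, in the environment
  $\eta[z\mapsto\num{m},d\mapsto*]$.

  We may assume that $m\le N$. Otherwise, in the Cons-free system $\Phi_M$ is
  empty, and in the LFPL system the budget has more than $N$ diamonds, so
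  there is nothing to prove.

  Let $C_j$ be the denotation of the motive at $j$, and let $a_j$ be as
  in~\eqref{eq:rec}. By Lemma~\ref{lem:sets} and induction on $j$, we have
  $a_j\in|C_j|$. Put $\Phi_j=C_j[a_j]$. In the contexts of the branches,
  $\Gamma$ and $n$ have usage $0$, and the diamond $d$, if present, has price
  $\dia$. So the zero branch has an instance with budget $\delta$. For
  $(v,\beta)\in\Phi_j$, the successor branch has an instance with budget
  $\beta+\delta$, in which $n$ is bound to $j$ and $\num{j}$, and $r$ to $a_j$
  and $v$. The hypotheses at these instances are the premises of Loop. Its
  conclusion has the required specification $\Phi_m$.
\end{proof}

\subsection{The Two Soundness Theorems}

For $x\at{1}\Nat\vdash M\at{1}T$, write $\sem{M}(n)$ and $\sem{T}(n)$ for the
denotations at $[x\mapsto n]$.

\begin{theorem}[Cons-free soundness]\label{thm:consfree}
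  Let $x\at{1}\Nat\vdash M\at{1}T$ have a well staged derivation in the
  Cons-free system, and put $E=\code{M}$ and $p=\wt{\code{M}}$. For every
  $n\in\NN$, we have $E,[x\mapsto\num{n}]\Downarrow_k v$ for some $k\le p(n)$
  and some $v$ that realises $\sem{M}(n)$ in $\sem{T}(n)$.
\end{theorem}

\begin{theorem}[LFPL soundness]\label{thm:lfpl}
  Let $x\at{1}\Nat\vdash M\at{1}T$ have a well staged derivation in the LFPL
  system, and put $E=\code{M}$ and $p=\wt{\code{M}}$. For every $n\in\NN$, we
  have $E,[x\mapsto\num{n}]\Downarrow_k v$ for some $k\le p(n+1)$ and some $v$
  that realises $\sem{M}(n)$ in $\sem{T}(n)$.
\end{theorem}

\begin{proof}[Proof of both theorems]
  In the Cons-free system, put $s=n$ and $\kappa(x)=0$. In the LFPL system,
  put $s=n+1$ and $\kappa(x)=s\dia$. For every $N\ge s$, binding $x$ to $n$
  and $\num{n}$ gives an instance whose budget has at most $N$ diamonds. By
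  Lemma~\ref{lem:main}, we have $E,[x\mapsto\num{n}]\Downarrow_k v$ and a
  price $\beta$ such that
  \[
    (v,\beta)\in\sem{T}(n)_N[\sem{M}(n)]
    \qquad\text{and}\qquad\beta+k\le(s,p(N)).
  \]
  Evaluation is deterministic and does not mention $N$, so $v$ and $k$ are the
  same for all these $N$. Hence $v$ is a realiser with bound $(s,p)$. Taking
  $N=s$ gives $k\le p(s)$.
\end{proof}

The degree of $p$ is at most the nesting depth of recursors in the compiled
part of $M$. For example, the parity test
$\kw{rec}\,x\,\{\true;\,n\,r.\kw{if}\,r\,\kw{then}\,\false\,\kw{else}\,\true\}$
has weight $10+9N$, and runs in $10+8n$ steps on input $n$.

\subsection{A Sharper Reading of Reflection}
\label{sec:sharper}

We interpreted $\R(A)$ as $A$ so that the leak could remain available in
erased terms. In~\cite{Atkey24}, the carrier of $\R(A)$ is restricted to the
elements that have a realiser with no size potential. Our proof supports that
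reading too, if the leak is dropped altogether.

\begin{proposition}
  Remove the leak from the theory. Restrict $|\R(A)|$ to those $a\in|A|$ that
  have a realiser with a bound of the form $(0,q)$, keeping their
  specifications. Then Lemmas~\ref{lem:sets} and~\ref{lem:main} and both
  soundness theorems still hold.
\end{proposition}

\begin{proof}
  Prove the two lemmas by a simultaneous induction, taking
  Lemma~\ref{lem:sets} first at each derivation. This is possible because
  Lemma~\ref{lem:main} uses Lemma~\ref{lem:sets} only for the derivation at
  hand and its subderivations. Elimination of $\R$ is sound because
  $|\R(A)|\subseteq|A|$. The only new obligation is that $\R(M)$ lies in its
  carrier. Its premise is $0\Gamma\vdash M\at{1}S$. Binding every variable to
  $*$ in $\eta$ gives an instance of $0\Gamma$ with budget $0$, for every $N$.
  By Lemma~\ref{lem:main} for the premise, the value of $\code{M}$ realises
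  $\sem{M}\gamma$ with bound $(0,\wt{\code{M}})$.
\end{proof}

\section{Related and Future Work}
\label{sec:related}

We have derived the soundness of both systems from one lemma about untyped
programs and an induction over the typing rules, on top of the usual semantics
in sets. We close by saying where the ingredients come from, and what remains
to be done.

\subsection{Related Work}

\paragraph{Realisability with potentials}
The type theories, the machine and the data representations are
Atkey's~\cite{Atkey24}, as is the idea of a universe whose elements carry
realisability information. Relating an element to both a value and a potential,
and paying for steps out of a fall in potential, is the method of Dal Lago and
Hofmann~\cite{DLH11}. It descends from Hofmann's proof for
LFPL~\cite{Hofmann03}, and Brunel~\cite{Brunel15} has extended it to classical
realisability. Our proof is a realisability argument in this line.

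The difference is in what has to be built. In~\cite{Atkey24}, a potential
contains a polynomial, and potentials are compared at all sufficiently large
arguments. This calls for a difference function and its laws, for operations
that raise degrees, and for a separate monoid in each system. With $N$ fixed,
these become addition and comparison in $\NN^2$. By compiling derivations
directly, we also avoid finding realisers and potentials for the laws of an
indexed linear preorder. Nor do we need the passage from there to a model of
QTT, which~\cite{Atkey24} gives in outline. What we give up is generality:
resource monoids also apply to other complexity classes.

\paragraph{Polynomials read from the syntax}
Aehlig and Schwichtenberg~\cite{AS02} assign a polynomial to each term of
simply typed LFPL by multiplying the weight of each step term by the variable.
They evaluate it at a bound on the number of diamonds.
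Lafont~\cite{Lafont04} weighs the proof nets of Soft Linear Logic in a similar
way. Our weights, and the device of fixing $N$, come from these works. Glover
and Hoffmann~\cite{GH26} have recently adapted the first of them to a big-step
cost semantics and mechanised the result, using a non-size-increasing theorem
as a main tool. None of these proofs treats dependent types. We put the weight
inside the realisability judgement, instead of following it through reductions.
As a result, we never weigh a value or an environment syntactically, and we need
no subject reduction theorem. Termination, correctness, the size bound and the
time bound all come from Lemma~\ref{lem:main}.

\paragraph{Program logics}
Lemma~\ref{lem:rules} is a small logic of time credits, in the tradition of
Atkey~\cite{Atkey10} and of Chargu\'eraud and Pottier~\cite{CP19}, in which the
text of a program supplies its credits. Realisability relations indexed by the
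values of resource parameters appear in Hofmann and Scott's model of Bounded
Linear Logic~\cite{HS04}.

\subsection{Future Work}

\paragraph{Mechanisation}
Much of Atkey's development is checked in Agda, and ours is not.
Lemma~\ref{lem:rules} should be straightforward to formalise. We expect most of
the effort to go into the standard Lemma~\ref{lem:sets}.

\paragraph{A better rule for reflection}
The obvious way to compose two functions held in $\R$-types uses the leak,
inside an erased term. Our theorems allow this, but the sharper reading of
Section~\ref{sec:sharper} does not. It would be useful to have a rule that does
both. One candidate is to allow $\R^{-1}$ on an erased term only when its free
variables are bound outside the nearest enclosing $\R$.

\end{document}
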